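\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}

\newcommand{\Ex}{\mathsf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\FB}{\mathrm{FB}}

\begin{document}

\title{Sending a Gaussian Source over a Large Sensor Network
  with Bandwidth Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A Gaussian source is observed in independent Gaussian noises by $M$
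sensors, which share a Gaussian multiple-access channel and a total
energy budget. With one channel use per source symbol, uncoded
transmission is known to minimize the mean squared error. We ask what
additional channel uses are worth when $M$ is large.

We prove that, at every bandwidth ratio above one, uncoded
transmission remains asymptotically optimal if and only if the
observation signal-to-noise ratio $\gamma$ is at most one. For
unlimited bandwidth we determine the asymptotic energy-distortion
tradeoff for every $\gamma$. It is attained by sending products of
$\lceil\gamma\rceil$ observations. We also determine the tradeoff with
feedback, for every bandwidth ratio of at least two.
\end{abstract}

\section{Introduction}

We study a network in which $M$ sensors observe noisy versions of one
memoryless Gaussian source and report to a receiver over an additive
white Gaussian multiple-access channel. The sensors have $\kappa$
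channel uses and a total energy $\En$ per source symbol. The receiver
reconstructs the source under squared-error distortion. Even a receiver
with direct access to all observations suffers a distortion of order
$1/M$, and a fixed total energy suffices to attain this order. We look
for the best constant in front of $1/M$.

Let the observation noises and the channel noise have unit variance,
and let the source have variance $\gamma$. Uncoded transmission yields
the constant $1+(1+\gamma)/\En$. We show that for $\gamma\le1$ no
amount of bandwidth improves on it, whereas for $\gamma>1$ every
$\kappa>1$ does. With unlimited bandwidth the best constant is
\begin{displaymath}
1+\frac{(1+\gamma)^d}{d\,\gamma^{d-1}\,\En},\qquad d=\lceil\gamma\rceil .
\end{displaymath}
With feedback and $\kappa\ge2$ it is $1+1/\En$. Our bounds are explicit
for finite $M$, and they remain asymptotically tight when $\En$ varies
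with $M$ in the range $1/M\ll\En\ll M$.

Gastpar and Vetterli \cite{gv03,gv05} established the $1/M$ law, and
showed that separate source and channel coding, for which the source
coding part is the CEO problem \cite{oohama98}, gives only a
logarithmic decay. Gastpar \cite{gastpar08} proved that uncoded
transmission is exactly optimal for $\kappa=1$; see \cite{tian17} for
extensions. For $\kappa>1$ that converse no longer matches, and to our
knowledge the constant was unknown for all $\gamma$ and $\En$. Nazer
and Gastpar \cite{nazer08} used the extra bandwidth for lattice
refinement, which pays off when $\En$ is of order $M$ or larger.
Nonlinear analog schemes were studied in \cite{mergen06,tepe10}, Fisher
information bounds for estimation over this channel in \cite{lee22},
and bounds on the energy-distortion tradeoff of two transmitters in
\cite{jain12}.

Our converses rest on an idea that Lapidoth and Tinguely \cite{lt07}
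introduced for a bivariate source. They consider a terminal that knows
the channel output and one source component, and that estimates the
part of the other component which is independent of it. A linear
combination of the receiver's reconstruction and the known component
bounds the error of this terminal from above, and the channel bounds it
from below. We apply this argument to a terminal that knows the source
and estimates the observation noise. Without feedback, the lower bound
requires a new ingredient, Lemma~\ref{lm:linear}, which shows that only
the linear response of each encoder to its own noise matters, whatever
the block length and the bandwidth.

\section{Problem Statement}

The source vector $\bS\in\Reals^n$ has IID zero-mean Gaussian
components of variance $\gamma>0$. Sensor~$i$ observes
\begin{displaymath}
\bU_i=\bS+\bW_i,\qquad i=1,\ldots,M,
\end{displaymath}
and sends $\bX_i\in\Reals^L$. The receiver obtains
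\begin{displaymath}
\bY=\bX_1+\cdots+\bX_M+\bZ
\end{displaymath}
and forms an estimate $\hat\bS$. The vectors $\bW_1,\ldots,\bW_M,\bZ$
are standard Gaussian, and are independent of each other and of $\bS$.
Other noise variances reduce to these by scaling.

Without feedback, $\bX_i$ is a function of $\bU_i$. With feedback, its
$t$-th component $X_{i,t}$ is a function of $\bU_i$ and of
$Y^{t-1}=(Y_1,\ldots,Y_{t-1})$. In both cases we require
\begin{equation}\label{eq:constraints}
L\le\kappa n\qquad\text{and}\qquad
\sum_{i=1}^M\Ex\|\bX_i\|^2\le n\En ,
\end{equation}
where $\En>0$ and $1\le\kappa\le\infty$. The distortion of a code is
$D=\frac1n\Ex\|\bS-\hat\bS\|^2$.

\begin{dfn}
The infimum of $D$ over all $n$, all finite $L$, and all codes without
feedback that satisfy \eqref{eq:constraints} is denoted by
$D^*(M,\En,\kappa)$. The corresponding infimum with feedback is denoted
by $D^*_{\FB}(M,\En,\kappa)$.
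\end{dfn}

{\bf Remark:} Concatenate $M$ copies of a code, shifting the encoders
cyclically from one copy to the next. This preserves
\eqref{eq:constraints} and the distortion, and it gives all sensors the
same energy. In the converses we may thus assume that
\begin{equation}\label{eq:wlog}
\Ex\|\bX_i\|^2\le n\En/M\ \ \text{for all }i,\qquad
\hat\bS=\Ex[\bS|\bY].
\end{equation}
For the same reason our results also hold under equal individual energy
constraints.

The average $\bar\bU=\frac1M\sum_i\bU_i$ is a sufficient statistic for
$\bS$, and it yields the distortion $(1/\gamma+M)^{-1}$. Every
distortion between this value and $\gamma$ can be written as
\begin{equation}\label{eq:Lambda}
D=\Bigl(\frac1\gamma+M\,\frac{\Lambda}{1+\Lambda}\Bigr)^{-1},
\qquad 0\le\Lambda\le\infty .
\end{equation}
This is the distortion of a receiver that sees $\bar\bU$ in independent
Gaussian noise of variance $1/(M\Lambda)$. We call $\Lambda$ the
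\emph{equivalent signal-to-noise ratio} (SNR), and we write
$\Lambda^*$ and $\Lambda^*_{\FB}$ for the values that correspond to
$D^*$ and $D^*_{\FB}$. If $\Lambda$ has a positive limit
$\Lambda_0$ as $M\to\infty$, then $MD\to1+1/\Lambda_0$.

In uncoded transmission each sensor sends a multiple of $\bU_i$. This
takes $n$ channel uses and results in
\begin{equation}\label{eq:uncoded}
\Lambda_u=\frac{\En}{1+\gamma}.
\end{equation}
We denote its distortion by $D_u$.

\section{Main Results}

We first treat the network with feedback, then the network without
feedback, and finally the optimality of uncoded transmission. All
proofs are in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:feedback}
For every $\kappa$,
\begin{equation}\label{eq:fb-upper}
\Lambda^*_{\FB}(M,\En,\kappa)\le M\bigl(e^{\En/M}-1\bigr).
\end{equation}
For $\kappa\ge2$,
\begin{equation}\label{eq:fb-lower}
\Lambda^*_{\FB}(M,\En,\kappa)\ge
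\En\Bigl(1-\frac{2+\gamma}{\sqrt{M\En}}\Bigr).
\end{equation}
\end{thm}
\vspace{2mm}

Without feedback the tradeoff is governed by the constant
\begin{equation}\label{eq:c}
c=c(\gamma)\triangleq\max_{d=1,2,\ldots}
\frac{d\,\gamma^{d-1}}{(1+\gamma)^d}.
\end{equation}
Term $d+1$ in \eqref{eq:c} exceeds term $d$ exactly when $\gamma>d$.
The maximum is therefore attained at $d=\lceil\gamma\rceil$, and
$c=1/(1+\gamma)$ if and only if $\gamma\le1$.

\begin{thm}\label{thm:nofeedback}
If $M\ge512(1+\En)$, then for every $\kappa$,
\begin{equation}\label{eq:nf-upper}
\Lambda^*(M,\En,\kappa)\le
\En\biggl(c+20\Bigl(\frac{1+\En}{M}\Bigr)^{1/6}\biggr).
\end{equation}
For all $M$ and $\En$,
\begin{equation}\label{eq:nf-lower}
\Lambda^*(M,\En,\infty)\ge
c\,\En\Bigl(1-\frac{2+\gamma}{\sqrt{M\En}}\Bigr).
\end{equation}
\end{thm}
\vspace{2mm}

The upper and lower bounds meet in large networks.

\begin{cor}\label{cor:limit}
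Fix $\gamma>0$ and $2\le\kappa\le\infty$. If $M\En\to\infty$ and
$\En/M\to0$, then
\begin{displaymath}
\frac{\Lambda^*(M,\En,\infty)}{\En}\to c
\qquad\text{and}\qquad
\frac{\Lambda^*_{\FB}(M,\En,\kappa)}{\En}\to1 .
\end{displaymath}
In particular, for fixed $\En$,
\begin{align*}
\lim_{M\to\infty}M D^*(M,\En,\infty)&=1+\frac1{c\,\En},\\
\lim_{M\to\infty}M D^*_{\FB}(M,\En,\kappa)&=1+\frac1{\En}.
\end{align*}
\end{cor}
\vspace{2mm}

\textbf{Note:} The function $c$ is decreasing, and
$c(d)=(d/(d+1))^d$ at the integers. Hence $1/e<c<1$. Relative to
uncoded transmission, bandwidth saves a factor $(1+\gamma)c$ in energy,
which is unbounded in $\gamma$. Feedback saves a further factor $1/c$,
which is always below $4.35$~dB.

For comparison, the cut-set and maximal-correlation argument of
\cite{gastpar08} gives, without feedback,
\begin{displaymath}
1+\Lambda^*(1+M\gamma)\le
\Bigl(1+\frac{\En(1+M\gamma)}{\kappa(1+\gamma)}\Bigr)^{\kappa}.
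\end{displaymath}
For $\kappa>1$ the resulting bound on $\Lambda^*$ diverges with $M$.
Bounding the information that $\bY$ carries about the observation
noises given $\bS$, in the manner of \cite{oohama98}, gives
$\Lambda^*\le e^{\En}-1$. For large $M$, Theorem~\ref{thm:nofeedback}
replaces this exponential by the linear function $c\,\En$.

Since \eqref{eq:nf-upper} holds for every bandwidth, we also obtain the
exact threshold for uncoded transmission.

\begin{thm}\label{thm:threshold}
Fix $\En>0$ and $1<\kappa\le\infty$. Then
\begin{displaymath}
\lim_{M\to\infty}\frac{D^*(M,\En,\kappa)}{D_u}=1
\quad\text{if and only if}\quad\gamma\le1 .
\end{displaymath}
Moreover, for every $\gamma$,
\begin{equation}\label{eq:finite-kappa}
\lim_{\kappa\to\infty}\,\varlimsup_{M\to\infty}M D^*(M,\En,\kappa)
=1+\frac1{c\,\En}.
\end{equation}
\end{thm}
\vspace{2mm}

Two cases are only bounded here: the value of the constant without
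feedback when $\gamma>1$ and $1<\kappa<\infty$, and its value with
feedback when $\kappa<2$.

\section{Proofs}\label{sec:proofs}

Information is measured in nats, and $\|\cdot\|_F$ is the Frobenius
norm. We use the Gaussian rate-distortion bound in the following form.
If a standard Gaussian $n$-vector $\mathbf V$ is independent of $F$,
and can be estimated from $(F,F')$ with mean squared error $\Delta$ per
component, then
\begin{equation}\label{eq:rd}
I(\mathbf V;F'|F)\ge\frac n2\ln\frac1\Delta\ge\frac n2(1-\Delta).
\end{equation}

Both converses concern a code that satisfies \eqref{eq:wlog} and has
distortion $D<\gamma$. Let $\Lambda$ be its equivalent SNR, and put
\begin{displaymath}
s\triangleq\frac{\Lambda}{1+\Lambda}
=\frac1M\Bigl(\frac1D-\frac1\gamma\Bigr),\qquad
\bW\triangleq\frac1{\sqrt M}\sum_{i=1}^M\bW_i .
\end{displaymath}
The first lemma says that a good estimate of the source reveals the
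observation noise to anyone who knows the source. It is the counterpart
of the linear estimator in \cite{lt07}, and can also be read as a form
of the van Trees inequality \cite{vantrees68}.

\begin{lm}\label{lm:estimator}
With or without feedback, the vector
\begin{displaymath}
\bT\triangleq
\frac{\hat\bS-(1-D/\gamma)\,\bS}{\sqrt{D(\gamma-D)/\gamma}}
\end{displaymath}
satisfies $\Ex\|\bT\|^2=n$ and $\Ex\ip{\bW}{\bT}=n\sqrt s$.
\end{lm}
\vspace{2mm}

The proofs of all lemmas are deferred to Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem \ref{thm:feedback}}

Consider a terminal that knows $\bS$, $\bY$, and the noises
$\bW_{-i}=(\bW_j)_{j\ne i}$ of all sensors but one. Let $\Delta_i$ be
its least mean squared error per component in estimating $\bW_i$.

\subsubsection{Upper Bound on $\Delta_i$}
Put $\alpha_j=\frac1n\Ex\ip{\bW_j}{\bT}$ and $r=1-\sum_j\alpha_j^2$.
Bessel's inequality gives $r\ge0$. By Lemma~\ref{lm:estimator},
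$\sum_j\alpha_j=\sqrt{Ms}$. Hence $r\le1-s$, and we can choose $i$ with
$\alpha_i^2\ge s/M$. The terminal can form
\begin{displaymath}
\bT_i=\bT-\sum_{j\ne i}\alpha_j\bW_j ,
\end{displaymath}
for which $\Ex\ip{\bW_i}{\bT_i}=n\alpha_i$ and
$\Ex\|\bT_i\|^2=n(r+\alpha_i^2)$. The best multiple of $\bT_i$ shows
that
\begin{equation}\label{eq:Di-upper}
\Delta_i\le\frac{r}{r+\alpha_i^2}\le\frac{1-s}{1-s+s/M}
=\frac1{1+\Lambda/M}.
\end{equation}

\subsubsection{Lower Bound on $\Delta_i$}
The time-$t$ inputs of the other sensors are determined by
$(\bS,\bW_{-i},Y^{t-1})$. Therefore, as in the feedback converses of
\cite{ozarow84,jain12},
\begin{align*}
I(\bW_i;\bY|\bS,\bW_{-i})
&\le\sum_{t=1}^L\bigl(h(X_{i,t}+Z_t)-h(Z_t)\bigr)\\
&\le\sum_{t=1}^L\frac12\Ex X_{i,t}^2\le\frac{n\En}{2M}.
\end{align*}
By \eqref{eq:rd}, $\Delta_i\ge e^{-\En/M}$. Together with
\eqref{eq:Di-upper} this proves \eqref{eq:fb-upper}.

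\subsubsection{A Scheme}
We may assume that $\sqrt{M\En}>2+\gamma$. We use a refinement step in
the style of Schalkwijk and Kailath \cite{sk66}. In a first phase
Sensor~$i$ sends $a\bU_i/\sqrt M$, at a total energy of $(1+\gamma)a^2$
per source symbol. The output is $a\sqrt M\,\bar\bU$ plus noise. Let
$\boldsymbol\mu$ be the conditional mean of $\bar\bU$ given this
output. Its error variance per component is
\begin{equation}\label{eq:omega}
\omega=\Bigl(\frac1{\gamma+1/M}+Ma^2\Bigr)^{-1}\le\frac1{Ma^2}.
\end{equation}
The differences $\bU_i-\bar\bU$ are independent of $\bar\bU$. Hence the
vectors $\bU_i-\boldsymbol\mu$ are jointly Gaussian and independent of
$\boldsymbol\mu$, and componentwise they have
\begin{equation}\label{eq:q}
\text{variance }1+q,\quad\text{covariance }q,\qquad
q\triangleq\omega-1/M .
\end{equation}

In a second phase Sensor~$i$, which knows $\boldsymbol\mu$ from the
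feedback, sends $b(\bU_i-\boldsymbol\mu)/\sqrt M$. This costs
$b^2(1+q)$. The receiver adds $b\sqrt M\boldsymbol\mu$ to the output and
so obtains a second noisy copy of $\bar\bU$. Thus $\Lambda=a^2+b^2$.
With $a^2=\sqrt{\En/M}$ the remaining energy allows
\begin{displaymath}
b^2\ge\En\,\frac{1-(1+\gamma)/\sqrt{M\En}}{1+1/\sqrt{M\En}},
\end{displaymath}
which implies \eqref{eq:fb-lower}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:nofeedback}}

Now the terminal knows only $\bS$ and $\bY$, and it estimates $\bW$.
For an estimator $\varphi$ let
\begin{displaymath}
D_W(\varphi)\triangleq\frac1n\Ex\|\bW-\varphi(\bS,\bY)\|^2 .
\end{displaymath}

\subsubsection{Upper Bound on the Least $D_W(\varphi)$}
By Lemma~\ref{lm:estimator}, the estimator $\tilde\varphi=\sqrt s\,\bT$
achieves
\begin{equation}\label{eq:DW-upper}
D_W(\tilde\varphi)=1-s=\frac1{1+\Lambda}.
\end{equation}

\subsubsection{Lower Bound on $D_W(\varphi)$}
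The linear response of the encoders to their noises is described by the
$n\times L$ matrix
\begin{equation}\label{eq:A}
A\triangleq\frac1{\sqrt M}\sum_{i=1}^M\Ex[\bW_i\bX_i\T|\bS].
\end{equation}
If the encoders were linear and identical, $\bW-A\bZ$ would be
independent of $(\bS,\bY)$. We need two lemmas. The first limits the
size of $A$, and the second provides a substitute for $A\bZ$ that works
for arbitrary encoders.

\begin{lm}\label{lm:hermite}
Without feedback, $\Ex\|A\|_F^2\le c\,n\En$.
\end{lm}
\vspace{2mm}

\begin{lm}\label{lm:linear}
Let $0<\eta<1$ and $\nu=\En/(M\eta)$. Without feedback, there exist a
random vector $\bR\in\Reals^n$ and an orthogonal projection $\Pi$ of
$\Reals^n$, the latter a function of $\bS$, such that
\begin{gather}
\Ex[\bW-\bR\,|\,\bS,\bY]=\mathbf 0,\label{eq:lin1}\\
\Ex\tr\Pi\ge n(1-\nu/\eta),\qquad
0\le\Ex\ip{\Pi\bW}{\bR}\le n\nu,\label{eq:lin2}
\end{gather}
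and
\begin{multline}\label{eq:lin3}
\sqrt{\Ex\|\Pi\bR\|^2}\le\sqrt{\Ex\|A\|_F^2}\\
+\sqrt{n\En}\Bigl(\sqrt\eta+\sqrt{\eta+1/(M\eta)}\Bigr).
\end{multline}
\end{lm}
\vspace{2mm}

Choose $\eta=((1+\En)/M)^{1/3}$. Then $\eta\le1/8$ and
$1/(M\eta)\le\eta$. Moreover,
\begin{displaymath}
\nu+\frac\nu\eta\le x\triangleq\frac{2\eta\En}{1+\En}\le\frac14 .
\end{displaymath}
Let $\bG=\Pi(\bW-\bR)$. By \eqref{eq:lin1}, $\bG$ is orthogonal to
every function of $(\bS,\bY)$. Since $\bW$ is standard Gaussian and
independent of $\bS$, \eqref{eq:lin2} gives
\begin{align*}
\Ex\ip{\bW-\varphi}{\bG}&=\Ex\tr\Pi-\Ex\ip{\Pi\bW}{\bR}\ge n(1-x),\\
\Ex\|\bG\|^2&=\Ex\tr\Pi-2\Ex\ip{\Pi\bW}{\bR}+\Ex\|\Pi\bR\|^2\\
&\le n(1+c_1\En).
\end{align*}
In the last step we used \eqref{eq:lin3} and Lemma~\ref{lm:hermite},
with
\begin{displaymath}
c_1\triangleq\bigl(\sqrt c+(1+\sqrt2)\sqrt\eta\,\bigr)^2 .
\end{displaymath}
The Cauchy-Schwarz inequality now yields
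\begin{equation}\label{eq:DW-lower}
D_W(\varphi)\ge\frac{(1-x)^2}{1+c_1\En}\qquad\text{for all }\varphi .
\end{equation}

We compare \eqref{eq:DW-lower} with \eqref{eq:DW-upper}. Because
$c\le1$ and $\eta\le1/8$, we have $c_1\le4$ and
$c_1\le c+7\sqrt\eta$. Also $(1-x)^{-2}\le1+4x$ for $0\le x\le1/4$.
Hence
\begin{align*}
\Lambda&\le c_1\En+8\eta\En\,\frac{1+c_1\En}{1+\En}\\
&\le\En\,(c+7\sqrt\eta+32\eta)\le\En\,(c+20\sqrt\eta),
\end{align*}
which is \eqref{eq:nf-upper}.

\subsubsection{A Scheme}
For $\gamma\le1$, \eqref{eq:nf-lower} follows from \eqref{eq:uncoded}.
Let $\gamma>1$ and $d=\lceil\gamma\rceil$. Take $n=d\ell$ with
$\ell\ge3$, and cut each $\bU_i$ into $d$ pieces
$\bU_i^{(1)},\ldots,\bU_i^{(d)}$ of length $\ell$. Choose $a>0$ with
\begin{displaymath}
\En_2\triangleq\En-(1+\gamma)a^2>0 .
\end{displaymath}
In a first phase Sensor~$i$ sends $a\bU_i/\sqrt M$. In a second phase,
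of $\ell^d$ channel uses, it sends the tensor
\begin{displaymath}
\frac b{\sqrt M}\,\bU_i^{(1)}\otimes\cdots\otimes\bU_i^{(d)},\qquad
b^2=\frac{d\,\En_2}{\ell^{d-1}(1+\gamma)^d}.
\end{displaymath}
The total energy is $n\En$, and the bandwidth ratio is
$\kappa_\ell=1+\ell^{d-1}/d$. Rank-one tensors have been used as
signals for random access \cite{decurninge21}. Here their role is that
each entry responds to $d$ noise samples at once.

\begin{lm}\label{lm:tensor}
With $\omega$ and $q$ as in \eqref{eq:omega} and \eqref{eq:q}, let
$\tilde\gamma=\gamma-q$ and $\zeta=1/((\ell-2)\tilde\gamma)$. The
scheme achieves the equivalent SNR $\Lambda$ given by
\begin{align}
\frac1\Lambda={}&(1+\gamma)\bigl[(1+(1+q)\zeta)^{d-1}-1\bigr]\nonumber\\
&+\gamma(M-1)\bigl[(1+q\zeta)^{d-1}-1\bigr]\nonumber\\
&+\frac1{c\,\En_2}
\Bigl(\frac{\ell\gamma}{(\ell-2)\tilde\gamma}\Bigr)^{d-1}.
\label{eq:tensor}
\end{align}
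\end{lm}
\vspace{2mm}

We may again assume that $\sqrt{M\En}>2+\gamma$. Take
$a^2=\sqrt{\En/M}$, so that $\tilde\gamma\ge\gamma-1/\sqrt{M\En}$, and
let $\ell\to\infty$. The first two terms of \eqref{eq:tensor} vanish,
and we obtain
\begin{displaymath}
\Lambda^*(M,\En,\infty)\ge c\,\En
\Bigl(1-\frac{1+\gamma}{\sqrt{M\En}}\Bigr)
\Bigl(1-\frac1{\gamma\sqrt{M\En}}\Bigr)^{d-1}.
\end{displaymath}
Since $d-1<\gamma$, Bernoulli's inequality gives \eqref{eq:nf-lower}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:threshold}}

By \eqref{eq:nf-upper}, for every $\kappa$,
\begin{equation}\label{eq:liminf}
\varliminf_{M\to\infty}MD^*(M,\En,\kappa)\ge1+\frac1{c\,\En}.
\end{equation}
For $\gamma\le1$ the right-hand side is the limit of $MD_u$, and both
claims follow.

Let $\gamma>1$. Use the scheme of Lemma~\ref{lm:tensor} with a large
fixed $\ell$ and $a^2=1/\sqrt\ell$, and let $M\to\infty$. Then
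$Mq\to\sqrt\ell-1$ and $\zeta\to\zeta_0=1/((\ell-2)\gamma)$. The
right-hand side of \eqref{eq:tensor} tends to
\begin{multline*}
\beta_\ell\triangleq(1+\gamma)\bigl[(1+\zeta_0)^{d-1}-1\bigr]\\
+\frac{(d-1)(\sqrt\ell-1)}{\ell-2}
+\frac1{c\,\En_2}\Bigl(\frac{\ell}{\ell-2}\Bigr)^{d-1},
\end{multline*}
so $MD\to1+\beta_\ell$ at the finite bandwidth ratio $\kappa_\ell$. As
$\ell\to\infty$ we have $\beta_\ell\to1/(c\,\En)$. With
\eqref{eq:liminf} this proves \eqref{eq:finite-kappa}.

Since $c>1/(1+\gamma)$, we can fix $\ell$ with
$\beta_\ell<(1+\gamma)/\En$. Given $\kappa>1$, choose a rational
$\theta\in(0,1)$ with $\theta\kappa_\ell+1-\theta\le\kappa$. Apply the
scheme to a fraction $\theta$ of the source symbols and send the others
uncoded, with energy $\En$ per symbol in both parts. Then
\begin{displaymath}
MD\to1+\theta\beta_\ell+(1-\theta)\frac{1+\gamma}{\En},
\end{displaymath}
which is strictly below the limit of $MD_u$. \hfill$\Box$

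\subsection{Proofs of Lemmas}\label{sec:lemmas}

We begin with Lemma~\ref{lm:estimator}. Because $\hat\bS$ is the
conditional mean,
\begin{displaymath}
\Ex\ip{\bS}{\hat\bS}=\Ex\|\hat\bS\|^2=n(\gamma-D).
\end{displaymath}
Expanding the square gives
$\Ex\|\hat\bS-(1-D/\gamma)\bS\|^2=nD(\gamma-D)/\gamma$, so
$\Ex\|\bT\|^2=n$. The Gaussian vector $\bS-\gamma\sqrt M\,\bW$ is
uncorrelated with every $\bU_i$ and with $\bZ$. It is therefore
independent of $\bY$, also when there is feedback. Consequently
\begin{displaymath}
\Ex\ip{\bW}{\hat\bS}=\frac{\Ex\ip{\bS}{\hat\bS}}{\gamma\sqrt M}
=\frac{n(\gamma-D)}{\gamma\sqrt M}.
\end{displaymath}
As $\Ex\ip{\bW}{\bS}=0$, it follows that
\begin{displaymath}
\Ex\ip{\bW}{\bT}=n\sqrt{\frac{\gamma-D}{\gamma DM}}=n\sqrt s .
\end{displaymath}
\hfill$\Box$

For Lemma~\ref{lm:hermite} we expand the encoders in Hermite
polynomials, as is done in the study of maximal correlation. For
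$v>0$ and multi-indices $k=(k_1,\ldots,k_n)$ define $H_k(\cdot\,;v)$ by
\begin{displaymath}
\sum_k\frac{\mathbf t^k}{k!}H_k(\mathbf u;v)
=\exp\bigl(\ip{\mathbf t}{\mathbf u}-v\|\mathbf t\|^2/2\bigr).
\end{displaymath}
Under the law $\mathcal N(\mathbf 0,vI)$ these polynomials form an
orthogonal basis, with squared norms $k!\,v^{|k|}$. A Gaussian integral
gives
\begin{displaymath}
\Ex\bigl[W_{i,j}\,
e^{\ip{\mathbf t}{\bU_i}-(1+\gamma)\|\mathbf t\|^2/2}\,\big|\,\bS\bigr]
=t_j\,e^{\ip{\mathbf t}{\bS}-\gamma\|\mathbf t\|^2/2}.
\end{displaymath}
Comparing coefficients, with $1_j$ the $j$-th unit multi-index,
\begin{displaymath}
\Ex[W_{i,j}H_k(\bU_i;1+\gamma)|\bS]=k_jH_{k-1_j}(\bS;\gamma).
\end{displaymath}
Let $f=\sum_kf_kH_k(\bU_i;1+\gamma)$ be one component of $\bX_i$. The
map $f\mapsto\Ex[W_{i,j}f|\bS]$ is a contraction in $L^2$, so it may be
applied term by term. We find
\begin{align*}
\sum_{j=1}^n\Ex\bigl(\Ex[W_{i,j}f|\bS]\bigr)^2
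&=\sum_kf_k^2\,k!\,|k|\,\gamma^{|k|-1}\\
&\le c\sum_kf_k^2\,k!\,(1+\gamma)^{|k|}=c\,\Ex f^2 .
\end{align*}
Summing over the components of $\bX_i$, and applying the
Cauchy-Schwarz inequality to \eqref{eq:A},
\begin{displaymath}
\Ex\|A\|_F^2\le\sum_i\Ex\bigl\|\Ex[\bW_i\bX_i\T|\bS]\bigr\|_F^2
\le c\sum_i\Ex\|\bX_i\|^2 .
\end{displaymath}
The lemma follows from \eqref{eq:constraints}. \hfill$\Box$

The proof of Lemma~\ref{lm:linear} is in the spirit of the projection
arguments for the Fisher information central limit theorem
\cite{johnson04}. We attach a small part of the channel noise to each
sensor. Let $\boldsymbol\Xi_1,\ldots,\boldsymbol\Xi_M$ be standard
Gaussian vectors, independent of each other and of everything else, and
put
\begin{displaymath}
\bZ_i=\eta\bZ+\sqrt{\eta(1-\eta)}\,\boldsymbol\Xi_i .
\end{displaymath}
Then $\bZ_i\sim\mathcal N(\mathbf 0,\eta I)$, and $\bZ_i$ is independent
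of $\bZ-\bZ_i$. Define
\begin{align*}
\hat\bW_i&=\Ex[\bW_i\,|\,\bS,\bX_i+\bZ_i],\\
\bR&=\frac1{\sqrt M}\sum_i\Ex[\hat\bW_i\,|\,\bS,\bW_1,\ldots,\bW_M,\bZ],\\
\Theta&=\frac1M\sum_i\Ex[\hat\bW_i\hat\bW_i\T|\bS].
\end{align*}
Let $\Pi$ project onto the span of the eigenvectors of $\Theta$ whose
eigenvalues are at most $\eta$.

\emph{Proof of \eqref{eq:lin1}.} Given $\bS$, the output $\bY$ is the
sum of $\bX_i+\bZ_i$ and a vector that is independent of
$(\bW_i,\bZ_i)$. This is where the absence of feedback is used. It
follows that $\Ex[\bW_i|\bS,\bY]=\Ex[\hat\bW_i|\bS,\bY]$. Since $\bY$ is
a function of $(\bS,\bW_1,\ldots,\bW_M,\bZ)$, summing over $i$ gives
\eqref{eq:lin1}.

\emph{Proof of \eqref{eq:lin2}.} By \eqref{eq:rd} and \eqref{eq:wlog},
\begin{equation}\label{eq:What}
\Ex\|\hat\bW_i\|^2\le2I(\bW_i;\bX_i+\bZ_i|\bS)
\le\frac{\Ex\|\bX_i\|^2}{\eta}\le n\nu .
\end{equation}
Hence $\Ex\tr(I-\Pi)\le\Ex\tr\Theta/\eta\le n\nu/\eta$. For $j\ne i$
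the vector $\bW_j$ is independent of $(\bS,\hat\bW_i)$, and so
\begin{displaymath}
\Ex\ip{\Pi\bW}{\bR}=\frac1M\sum_i\Ex\ip{\Pi\bW_i}{\hat\bW_i}
=\frac1M\sum_i\Ex\|\Pi\hat\bW_i\|^2 .
\end{displaymath}
By \eqref{eq:What} this lies between $0$ and $n\nu$.

\emph{Proof of \eqref{eq:lin3}.} The vector $\hat\bW_i$ is a function
of $(\bS,\bW_i,\bZ_i)$. For fixed $(\bS,\bW_i)$ expand it in Hermite
polynomials of $\bZ_i/\sqrt\eta$. The terms of degree zero and one are
$\mathbf a_i$ and $B_i\bZ_i/\eta$, where
\begin{displaymath}
\mathbf a_i=\Ex[\hat\bW_i|\bS,\bW_i],\qquad
B_i=\Ex[\hat\bW_i\bZ_i\T|\bS,\bW_i].
\end{displaymath}
The vectors $\bZ_i/\sqrt\eta$ and $\bZ$ have correlation coefficient
$\sqrt\eta$. By Mehler's formula, conditioning on $\bZ$ turns a Hermite
polynomial of degree $j$ in the former into $\eta^{j/2}$ times the same
polynomial in the latter. Thus
\begin{displaymath}
\Ex[\hat\bW_i|\bS,\bW_1,\ldots,\bW_M,\bZ]
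=\mathbf a_i+B_i\bZ+\mathbf g_i ,
\end{displaymath}
where $\mathbf g_i$ contains only degrees two and higher in $\bZ$. By
\eqref{eq:What},
\begin{equation}\label{eq:pieces}
\Ex\|\mathbf a_i\|^2+\Ex\|B_i\|_F^2\le n\nu,\qquad
\Ex\|\mathbf g_i\|^2\le\eta^2n\nu .
\end{equation}

Write $\bR=B\bZ+\mathbf r_1+\mathbf r_2$, with
\begin{gather*}
B=\frac1{\sqrt M}\sum_i\Ex[B_i|\bS],\qquad
\mathbf r_2=\frac1{\sqrt M}\sum_i\mathbf g_i,\\
\mathbf r_1=\frac1{\sqrt M}\sum_i
\bigl(\mathbf a_i+(B_i-\Ex[B_i|\bS])\bZ\bigr).
\end{gather*}
Given $(\bS,\bZ)$, the summands of $\mathbf r_1$ are independent, and
they have zero mean because
$\Ex[\mathbf a_i|\bS]=\Ex[\bW_i|\bS]=\mathbf 0$. So \eqref{eq:pieces}
gives $\Ex\|\mathbf r_1\|^2\le n\nu$. By the triangle inequality it
also gives $\Ex\|\mathbf r_2\|^2\le M\eta^2n\nu$. The two vectors are
orthogonal, since they involve different degrees in $\bZ$. Therefore
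\begin{equation}\label{eq:r}
\Ex\|\mathbf r_1+\mathbf r_2\|^2\le n\En\bigl(1/(M\eta)+\eta\bigr).
\end{equation}

It remains to bound $\Pi B$. Given $\bS$, the error $\bW_i-\hat\bW_i$
is uncorrelated with $\bX_i+\bZ_i$, and $\bW_i$ is uncorrelated with
$\bZ_i$. Hence
\begin{displaymath}
\Ex[\hat\bW_i\bZ_i\T|\bS]
=\Ex[\bW_i\bX_i\T|\bS]-\Ex[\hat\bW_i\bX_i\T|\bS],
\end{displaymath}
that is, $B=A-C$ with $C=M^{-1/2}\sum_i\Ex[\hat\bW_i\bX_i\T|\bS]$. For
any $n\times L$ matrix $K$ that depends only on $\bS$, the
Cauchy-Schwarz inequality and the choice of $\Pi$ give
\begin{align*}
\bigl(\tr K\T\Pi C\bigr)^2
&=\frac1M\Bigl(\sum_i\Ex\bigl[\ip{K\T\Pi\hat\bW_i}{\bX_i}\big|\bS\bigr]\Bigr)^2\\
&\le\tr(K\T\Pi\Theta\Pi K)\sum_i\Ex\bigl[\|\bX_i\|^2\big|\bS\bigr]\\
&\le\eta\|K\|_F^2\sum_i\Ex\bigl[\|\bX_i\|^2\big|\bS\bigr].
\end{align*}
Taking $K=\Pi C$ shows that $\Ex\|\Pi C\|_F^2\le\eta n\En$. Finally,
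$\Ex\|\Pi B\bZ\|^2=\Ex\|\Pi A-\Pi C\|_F^2$, because $\bZ$ is independent
of $\bS$. The triangle inequality and \eqref{eq:r} now give
\eqref{eq:lin3}. \hfill$\Box$

To prove Lemma~\ref{lm:tensor} we describe a decoder for the first
piece $\bS^{(1)}$ of the source. The other pieces are treated in the
same way. From the first phase the receiver computes the vector
$\boldsymbol\mu$ of the proof of Theorem~\ref{thm:feedback}. Its
components are IID Gaussian with variance
$\gamma+1/M-\omega=\tilde\gamma$. Let
\begin{displaymath}
\mathbf e^{(j)}=\boldsymbol\mu^{(j)}/\|\boldsymbol\mu^{(j)}\|^2 .
\end{displaymath}
The reciprocal of a chi-square variable with $\ell$ degrees of freedom
has mean $1/(\ell-2)$, so $\Ex\|\mathbf e^{(j)}\|^2=\zeta$.

The receiver contracts the output of the second phase with
$\mathbf e^{(2)},\ldots,\mathbf e^{(d)}$, as in one step of tensor power
iteration, and divides by $b\sqrt M$. The result is
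\begin{displaymath}
\tilde\bS=\frac1M\sum_i\xi_i\bU_i^{(1)}+\frac{\tilde\bZ}{b\sqrt M},
\qquad
\xi_i=\prod_{j=2}^d\ip{\bU_i^{(j)}}{\mathbf e^{(j)}} .
\end{displaymath}
The contracted noise $\tilde\bZ$ has zero mean given the observations
and the first phase, and its variance per component is $\zeta^{d-1}$.

The $j$-th factor of $\xi_i$ equals
$1+\ip{\bU_i^{(j)}-\boldsymbol\mu^{(j)}}{\mathbf e^{(j)}}$. Different
pieces are independent, and the vectors $\bU_i-\boldsymbol\mu$ are
independent of $\boldsymbol\mu$. So \eqref{eq:q} gives $\Ex\xi_i=1$ and,
for $i\ne i'$,
\begin{align*}
\Ex\xi_i^2&=m_1\triangleq(1+(1+q)\zeta)^{d-1},\\
\Ex\xi_i\xi_{i'}&=m_2\triangleq(1+q\zeta)^{d-1}.
\end{align*}
With $\bar\xi=\frac1M\sum_i\xi_i$ we have
\begin{displaymath}
\tilde\bS-\bS^{(1)}=(\bar\xi-1)\bS^{(1)}
+\frac1M\sum_i\xi_i\bW_i^{(1)}+\frac{\tilde\bZ}{b\sqrt M}.
\end{displaymath}
The $\xi_i$ are independent of the first pieces of the source and of
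the noises. Hence the three terms are uncorrelated with each other, and
their sum is uncorrelated with $\bS^{(1)}$. The variance $v$ per
component of the sum satisfies
\begin{displaymath}
Mv=\gamma\bigl[(m_1-1)+(M-1)(m_2-1)\bigr]+m_1+\frac{\zeta^{d-1}}{b^2}.
\end{displaymath}
The best multiple of $\tilde\bS$ has distortion $(1/\gamma+1/v)^{-1}$.
By \eqref{eq:Lambda} this corresponds to $1/\Lambda=Mv-1$. Substituting
$b^2$, $\zeta$, and $c=d\gamma^{d-1}/(1+\gamma)^d$ gives
\eqref{eq:tensor}. \hfill$\Box$

\end{document}
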